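\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\floor[1]{\left\lfloor#1\right\rfloor}
\newcommand\ceil[1]{\left\lceil#1\right\rceil}
\newcommand\fpart[1]{\left\{#1\right\}}
\newcommand\abs[1]{\left|#1\right|}

\title{A short proof of Wilf's inequality\\for collision-free $h$-regular semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Bacher's theorem that collision-free
$h$-regular numerical semigroups satisfy Wilf's conjecture. By counting
carries modulo the multiplicity, we show that the conjecture holds for any
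numerical semigroup with~$\ell$ left generators and at least~$\ell-2$ right
generators. By counting residues, we show that Bacher's semigroups have this
property. Separately, we recover his formulas for their Eliahou number from a
symmetry.
\end{abstract}

\section{Introduction}

Let~$S$ be a \emph{numerical semigroup}, that is, a subset of~$\mathbb N$ that
contains~$0$, is closed under addition and omits finitely many integers, its
\emph{gaps}. Its least positive element~$m$ is the \emph{multiplicity}. Fix an
integer~$c>m$ such that~$S$ contains every integer from~$c$ on. One usually
takes the \emph{conductor}, which is the largest gap plus one, but as
in~\cite{bacher} we allow larger values.

The elements of~$S$ below~$c$ are its \emph{left elements}. If there are~$k$
of them, the number of gaps is~$g=c-k$. Write~$c=qm-\rho$ with~$0\le\rho<m$, so
that exactly~$q$ left elements are multiples of~$m$. A \emph{generator} is a
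positive element that is not the sum of two positive elements. There
are~$\ell$ \emph{left generators}~$m<\gamma_1<\dots<\gamma_{\ell-1}$ below~$c$,
and~$r$ other generators, the \emph{right generators}. We set
$\Gamma=\{\gamma_1,\dots,\gamma_{\ell-1}\}$ and write~$S=\langle
m,\Gamma\rangle_c$.

Wilf~\cite{wilf} asked whether the \emph{Wilf number}:
\[W=k(\ell+r)-c\]
is always non-negative. Known cases include~$\ell+r\le3$~\cite{fgh},
$c\le3m$~\cite{eliahou} and~$\ell+r\ge m/3$~\cite{eliahougraph}. A recent
preprint of Svoray~\cite{svoray} adds the case~$\ell\le4$ and reduces the
conjecture to a finite computation, which is far too large to carry out.

With~$s=m-r$, the \emph{Eliahou number}~\cite{eliahou} is:
\begin{equation}\label{E}
E=W-r(k-q)=k\ell+qr-c=k\ell-qs+\rho.
\end{equation}
As~$k\ge q$, a counterexample to the conjecture must have~$E<0$. Infinite
families with~$E<0$ and~$W\ge0$ were built by Delgado~\cite{delgado} and by
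Eliahou and Fromentin~\cite{ef}. Bacher~\cite{bacher} places them in the much
larger class of \emph{collision-free $h$-regular} semigroups, computes~$E$ on
this class and proves that~$W\ge0$ throughout it.

His proof that~$W\ge0$ has three cases. The cases~$h\le2$ and~$\ell\le2$ each
have their own positivity theorem. The remaining case uses a formula for~$E$,
obtained from a Farey interval, the Chu--Vandermonde identity and summation by
parts. It also uses a lower bound on~$r$, extracted from a lattice point count
for~$B_h$~sets (see~\cite{kovacevic,kt}).

We prove the same theorem without these cases and without computing~$E$. There
are two ingredients. The first is an inequality valid for \emph{every}
numerical semigroup:
\[W\ge(r-\ell+2)(k-q).\]
We do not know of an earlier statement of it, but its tools are borrowed. We
choose lexicographically least factorizations and reflect them along
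coordinate lines, as does Zhai~\cite{zhai}, who credits Ricky Liu with the
idea behind his key lemma. Bacher uses such a reflection, with rounding,
for~$\ell=2$. Svoray~\cite[Section~2]{svoray} also sums numbers of left
elements along coordinate lines, and uses the fact that deleting a summand
leaves a left element. What we add is that the rounding errors number at
most~$k-q$ for each of~$\gamma_2,\dots,\gamma_{\ell-1}$.

The second ingredient is that~$r\ge\ell-2$ on Bacher's class. The idea of
bounding~$r$ by a packing argument comes from~\cite{bacher}, where it is
credited to Johan Mercedes. Since we need so little, it is enough to subtract
a single generator from a sum. This is the simplest case of the argument
of~\cite{kovacevic,kt}, and the same differences appear
in~\cite[Lemma~2.7]{svoray}. We prove what we need directly.

Section~\ref{sec:prelim} establishes the general inequality and
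Section~\ref{sec:regular} describes Bacher's class. The proof that~$W\ge0$ is
completed in Section~\ref{sec:wilf}. Section~\ref{sec:eliahou}, on which that
proof does not depend, gives a short derivation of Bacher's formulas for~$E$.
We do not revisit the explicit constructions or the computer search
of~\cite{bacher}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Left elements and gaps}

An \emph{Ap\'ery element} is an element~$w\in S$ with~$w-m\notin S$. There is
one in each class modulo~$m$, and it is less than~$c+m$. When it is written as
a sum of generators, $m$ cannot occur and a right generator can only occur
alone. The Ap\'ery elements therefore consist of the~$r$ right generators and
of a set~$X$ of~$s$ sums of elements of~$\Gamma$, including the empty sum~$0$.

The class of an Ap\'ery element~$w$ contains~$\floor{w/m}$ gaps
and~$\delta(w)=\ceil{(c-w)/m}$ left elements. Note that:
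\begin{equation}\label{compare}
v+w<c+m\quad\Longrightarrow\quad\floor{v/m}\le\delta(w),
\end{equation}
because the hypothesis gives~$v/m<\delta(w)+1$. In particular, the class of a
right generator has at most~$\delta(0)=q$ gaps. It has no left elements, so:
\begin{equation}\label{kg}
k=\sum_{w\in X}\delta(w),\qquad g\le qr+\sum_{w\in X}\floor{\frac wm}.
\end{equation}

\subsection{A case of Wilf's conjecture}

\begin{theorem}\label{thm:general}
Every numerical semigroup satisfies~$E\ge-(\ell-2)(k-q)$, or equivalently:
\[W\ge(r-\ell+2)(k-q).\]
In particular, if~$r\ge\ell-2$, then~$W\ge0$.
\end{theorem}

\begin{proof}
For~$y\in\mathbb N^{\ell-1}$, let
$\pi(y)=y_1\gamma_1+\dots+y_{\ell-1}\gamma_{\ell-1}$. For each~$w\in X$, choose
the lexicographically least~$y$ with~$\pi(y)=w$, and let~$D$ be the set of
chosen vectors. If~$y\in D$ and~$0\le z\le y$ coordinatewise, then~$z\in D$.
Indeed, $\pi(z)-m\in S$ would give~$\pi(y)-m\in S$, and a lexicographically
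smaller~$z'$ with~$\pi(z')=\pi(z)$ would let us replace~$y$ by~$y-z+z'$.

Fix~$j$ and cut~$D$ into segments parallel to the~$j$th axis. Along one
segment, $y_j$ takes the values~$0,\dots,n$ and~$\pi(y)$ the values
$w,w+\gamma_j,\dots,w+n\gamma_j$. As~$w+n\gamma_j<c+m$, we get
from~\eqref{compare} that $\floor{i\gamma_j/m}\le\delta(w+(n-i)\gamma_j)$
for~$0\le i\le n$. Summing over~$i$ and over the segments gives:
\begin{equation}\label{line}
\sum_{y\in D}\floor{\frac{y_j\gamma_j}m}\le\sum_{w\in X}\delta(w)=k.
\end{equation}

For~$u,v\in\mathbb N$, the difference
$\floor{(u+v)/m}-\floor{u/m}-\floor{v/m}$ is~$0$ or~$1$. If it is~$1$, which
requires~$u,v>0$, we say that the addition has a \emph{carry}.
Compute~$\pi(y)$ by starting from~$y_1\gamma_1$ and adding~$y_j\gamma_j$ at
step~$j$, for~$j=2,\dots,\ell-1$. Then~$\floor{\pi(y)/m}$ equals
$\sum_j\floor{y_j\gamma_j/m}$ plus the number of carries.

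If~$y\in D$ has a carry at step~$j$, then~$y_j$ and an earlier coordinate are
positive. Hence~$\pi(y)-\gamma_j$ is a non-zero Ap\'ery element, so it is not a
multiple of~$m$. It is less than~$c$, since~$\gamma_j>m$, and it
determines~$y$. Only~$k-q$ left elements are not multiples of~$m$, so at
most~$k-q$ vectors have a carry at step~$j$. There are thus at
most~$(\ell-2)(k-q)$ carries in all (this also holds for~$\ell=1$,
where~$k=q$). By~\eqref{kg} and~\eqref{line}:
\[c-k=g\le qr+(\ell-1)k+(\ell-2)(k-q),\]
which is the claim by~\eqref{E}.
\end{proof}

For example, $\langle14,22,23\rangle_{56}$ has~$k=13$ and~$q=r=4$.
Both~\eqref{kg} and~\eqref{line} hold with equality, and the only carry occurs
in~$22+23$. This one carry accounts for the value~$E=-1$.

\section{Collision-free \texorpdfstring{$h$}{h}-regular semigroups}
\label{sec:regular}

\subsection{Definitions}

Let~$i\Gamma$ be the set of sums of~$i$ elements of~$\Gamma$, repetitions
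allowed, with~$0\Gamma=\{0\}$.

\begin{definition}[Bacher~\cite{bacher}]
Let~$h\ge2$. The semigroup~$S$ is \emph{$h$-regular} when~$h\Gamma$ lies
in~$[c,c+m)$. It is \emph{collision-free} when each of its elements
below~$c+m$ has only one expression as a sum of generators, up to order.
\end{definition}

\subsection{Ap\'ery elements}

Call a sum of at most~$h$ elements of~$\Gamma$ a \emph{short sum}.

\begin{proposition}\label{prop:short}
If~$S$ is $h$-regular and collision-free, then~$X$ is the set of short sums.
Moreover, two short sums that are congruent modulo~$m$ have the same summands,
counted with multiplicity.
\end{proposition}

\begin{proof}
By regularity, a sum of more than~$h$ elements of~$\Gamma$ exceeds~$c+m$, so
every element of~$X$ is a short sum. Conversely, a short sum~$\lambda$ is less
than~$c+m$, so it has only one expression as a sum of generators. That
expression does not involve~$m$, so~$\lambda-m\notin S$ and~$\lambda\in X$.
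Finally, congruent Ap\'ery elements are equal, and so have the same
expression.
\end{proof}

\section{Wilf and Eliahou numbers}

\subsection{Wilf number}\label{sec:wilf}

\begin{theorem}[Bacher~{\cite[Section~4.2]{bacher}}]\label{thm:W}
If~$S$ is $h$-regular and collision-free, then~$W\ge0$.
\end{theorem}

All that remains is to find~$\ell-2$ right generators.

\begin{lemma}\label{lem:r}
If~$S$ is $h$-regular and collision-free, then~$r\ge\ell-2$.
\end{lemma}

\begin{proof}
Let~$B$ be the set of sums of at most~$h-1$ elements of~$\Gamma$. By
Proposition~\ref{prop:short}, we have~$m=\abs B+\abs{h\Gamma}+r$.
Let~$P=(h-1)\Gamma\times\Gamma$. For~$(\lambda,\gamma)\in P$,
let~$\lambda_\gamma$ be the sum~$\lambda$ with every copy of~$\gamma$ deleted.
We claim that the~$\abs P$ integers~$\lambda_\gamma-\gamma$ and the elements
of~$B$ are all distinct modulo~$m$. We use Proposition~\ref{prop:short}, which
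already separates the elements of~$B$ from each other.
\begin{itemize}
\item If~$\lambda_\gamma-\gamma\equiv\mu$ with~$\mu\in B$, then the short
sums~$\lambda_\gamma$ and~$\mu+\gamma$ have the same summands. This is
impossible, as~$\gamma$ does not occur in~$\lambda_\gamma$.
\item If~$\lambda_\gamma-\gamma\equiv\mu_{\gamma'}-\gamma'$
with~$(\mu,\gamma')\in P$, then the short sums~$\lambda_\gamma+\gamma'$
and~$\mu_{\gamma'}+\gamma$ have the same summands. As~$\gamma$ does not occur
in~$\lambda_\gamma$, we get~$\gamma'=\gamma$, and then~$\lambda_\gamma$
and~$\mu_\gamma$ have the same summands. Padding both to~$h-1$ terms with
copies of~$\gamma$ gives~$\lambda=\mu$.
\end{itemize}
Hence~$m\ge\abs B+\abs P$, that is, $r\ge\abs P-\abs{h\Gamma}$. Now addition
maps~$P$ onto~$h\Gamma$. It takes each value~$(h-1)\gamma_1+\gamma_j$, for
$j=2,\dots,\ell-1$, twice: once with~$\gamma=\gamma_j$ and once
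with~$\gamma=\gamma_1$. Therefore~$\abs P-\abs{h\Gamma}\ge\ell-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
Lemma~\ref{lem:r} gives~$r\ge\ell-2$, so~$W\ge0$ by Theorem~\ref{thm:general}.
\end{proof}

If~$c$ exceeds the conductor, the argument also gives Wilf's inequality at the
conductor itself. Indeed, lowering~$c$ can only turn left generators into
right ones, which preserves~$r\ge\ell-2$. (If the conductor is at most~$m$,
then~$S=\{0\}\cup[m,\infty)$ and the inequality is trivial.)

\subsection{Eliahou number}\label{sec:eliahou}

Let~$S$ still be $h$-regular and collision-free. Among the fractions with
denominator at most~$h$, let~$\alpha$ and~$\beta$ be the consecutive ones
with~$\alpha<(c+m)/(hm)\le\beta$; this is the Farey interval~$(a'/b',a/b]$
of~\cite{bacher}. For~$1\le i\le h$, no integer lies strictly
between~$i\alpha$ and~$i\beta$, so:
\begin{equation}\label{farey}
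\floor{i\alpha}=\ceil{\frac{i(c+m)}{hm}}-1=\ceil{i\beta}-1.
\end{equation}
In particular, $q=\floor{h\alpha}$. Bacher's \emph{excess}~$x$ is the sum of
the numbers~$\delta(\lambda)-\floor{(h-i)\alpha}$ over~$0\le i<h$
and~$\lambda\in i\Gamma$. Each of them is~$0$ or~$1$, by~\eqref{farey} and the
bounds~$ic/h\le\lambda\le i(c+m)/h$.

Let~$Y$ be the set of vectors~$(y_0,\dots,y_{\ell-1})\in\mathbb N^\ell$ with
sum~$h$. For real~$t$, define:
\[C(t)=\sum_{y\in Y}\biggl(\floor{ht}-\sum_{j=0}^{\ell-1}\floor{y_jt}\biggr).\]
The term indexed by~$y$ is a non-negative integer: it counts the carries into
the integer part in the addition~$y_0t+\dots+y_{\ell-1}t=ht$. We
write~$\fpart t$ for the fractional part of~$t$.

\begin{theorem}[after Bacher~{\cite[Section~4.1]{bacher}}]\label{thm:E}
We have~$E=\ell x+\rho-C(\alpha)$. If~$\ell\ge3$ and~$\fpart\beta\ne1/h$,
then~$C(\alpha)>0$.
\end{theorem}

\begin{proof}
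By Proposition~\ref{prop:short}, the map
$y\mapsto y_1\gamma_1+\dots+y_{\ell-1}\gamma_{\ell-1}$ is a bijection from~$Y$
to~$X$, so~$\abs Y=s$. Since~$\delta$ vanishes on~$h\Gamma$, \eqref{kg} gives
$k=x+\sum_{y\in Y}\floor{y_0\alpha}$. As~$Y$ is invariant under permutations
of the coordinates:
\begin{equation}\label{sym}
C(t)=s\floor{ht}-\ell\sum_{y\in Y}\floor{y_0t}.
\end{equation}
Thus~$C(\alpha)=qs-\ell(k-x)$, and the formula follows from~\eqref{E}.

If~$\fpart\beta\ne1/h$, then~$\alpha$ is not an integer, so its
denominator~$b'$ satisfies~$2\le b'\le h$. For~$\ell\ge3$, the vector
$(1,b'-1,h-b',0,\dots,0)$ then contributes~$1$ to~$C(\alpha)$.
\end{proof}

The number~$-C(\alpha)$ is called~$E_0(h,a/b,\ell)$ in~\cite{bacher}, where it
has four expressions. They are obtained by evaluating the two sides
of~\eqref{dual} below with either~\eqref{form1} or~\eqref{form2}.
Let~$s_i=\abs{i\Gamma}$, which is the number of~$y\in Y$ with~$y_0=h-i$.

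\begin{proposition}
For real~$t$ and~$\theta=\fpart t$, we have:
\begin{align}
C(t)&=\ell\sum_{i=0}^{h-1}\fpart{(h-i)t}s_i-\fpart{ht}s,\label{form1}\\
C(t)&=\floor{h\theta}s-\ell\sum_{n=1}^{\floor{h\theta}}
\binom{\ell-1+h-\ceil{n/\theta}}{\ell-1},\label{form2}\\
-C(\alpha)&=C(-\beta)-(h-1)s_h.\label{dual}
\end{align}
\end{proposition}

\begin{proof}
The term of~$C(t)$ indexed by~$y$ equals~$\sum_j\fpart{y_jt}-\fpart{ht}$. This
gives~\eqref{form1} by symmetry, and shows that~$C(t)=C(\theta)$. Next,
$\floor{y_0\theta}$ counts the integers~$n\ge1$ with~$y_0\theta\ge n$, and the
binomial coefficient in~\eqref{form2} counts the~$y\in Y$ satisfying the same
inequality. So~\eqref{form2} is~\eqref{sym} at~$\theta$.

Finally, \eqref{farey} gives~$\floor{i\alpha}+\floor{-i\beta}=-1$
for~$1\le i\le h$. By~\eqref{sym}, we get $C(\alpha)+C(-\beta)=\ell(s-s_h)-s$.
This equals~$(h-1)s_h$, because~$s=\binom{\ell+h-1}h$
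and~$s_h=\binom{\ell+h-2}h$ satisfy $(\ell-1)s=(\ell+h-1)s_h$.
\end{proof}

\end{document}
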